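\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathcal H}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}

\begin{document}

\title{Penalized comparison to overfitting: optimal oracle inequalities for all square integrable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penalized Comparison to Overfitting (PCO) is a bandwidth selection method due to Lacour, Massart and Rivoirard. Its known oracle inequalities assume that the density is bounded. We prove an oracle inequality with the same leading constant for every square integrable density. The overfitting bandwidth may be arbitrarily small, and for the usual kernels its bias disappears from the bound once it is of order $1/n$. The remainder term is smaller than the known ones even for bounded densities, and we show that no selection rule can improve its order in general. It follows that PCO and least squares cross-validation are asymptotically optimal whenever the quadratic loss is finite. In dimension one, this removes the boundedness assumption from Stone's theorem.
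\end{abstract}

\section{Introduction}

The study of bandwidth selection for the quadratic loss goes back to the cross-validation method of Rudemo \cite{Rudemo} and Bowman \cite{Bowman}. Hall \cite{Hall} proved that this method is asymptotically optimal for smooth densities. Stone \cite{Stone} then showed that smoothness is unnecessary: if the density $f$ and its one-dimensional marginals are bounded, the loss of the selected kernel estimator is almost surely equivalent to the smallest possible loss. Non asymptotic results came later. Dalelane \cite{Dalelane} considered kernels with monotone Fourier transform, Goldenshluger and Lepski \cite{GL11} treated $\L_s$ losses by pairwise comparisons, and Lerasle, Magalh\~aes and Reynaud-Bouret \cite{LMRB} identified minimal and optimal penalties for least squares kernel selection. Lacour, Massart and Rivoirard \cite{LMR} proposed to compare each estimator $\hat f_h$, $h\in\H$, with the single estimator $\hat f_{h_{\min}}$ and to add a penalty tuned by a parameter $\lambda>0$. This is the PCO method. Their main theorem states that, if $h_{\min}\geq\|K\|_\infty\|K\|_1/n$, then with probability at least $1-C_1|\H|e^{-x}$,
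\begin{multline}\label{old}
\|\hat f_{\hat h}-f\|^2\leq\big(\max(\lambda,1/\lambda)+\varepsilon\big)\min_{h\in\H}\|\hat f_h-f\|^2\\
+C(\varepsilon,K,\lambda)\left(\|\E\hat f_{h_{\min}}-f\|^2+\frac{\|f\|_\infty x^2}{n}+\frac{x^3}{n^2h_{\min}}\right).
\end{multline}
This inequality has since been extended to bandwidth matrices by Varet, Lacour, Massart and Rivoirard \cite{VLMR} and to spherical data by Pham Ngoc \cite{PN}.

For the quadratic loss, all these results assume that $f$ is bounded. It is not obvious that one can do without this assumption, since Birg\'e \cite{Birge} has shown that $\|f\|_\infty$ cannot be eliminated from $\L_2$ risk bounds over general models. For regular histograms and Fourier spaces, on the other hand, Lerasle \cite{Lerasle} obtained optimal oracle inequalities without boundedness. His argument compares the supremum norm with the $\L_2$ norm on the sum of two models, a tool which is not available for general convolution kernels.

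We show here that square integrability is enough for kernel estimators too. Theorem~\ref{main} implies \eqref{old} and its matrix version, and needs neither a bound on $f$ nor a lower bound on the bandwidths. For the usual kernels, an overfitting bandwidth of order at most $1/n$ and $x=o(\sqrt n)$, it replaces the three remainder terms of \eqref{old}, for large $n$, by a constant times either of
\[
\frac{\|f\|^2x^2}{\varepsilon^3n}\qquad\text{and}\qquad\frac{\|f\|_\infty x}{\varepsilon n}.
\]
We next prove that these orders cannot be improved by any selection rule, and we sharpen the minimal penalty theorem of \cite{LMR}. Finally we establish the asymptotic optimality of PCO and of cross-validation, with respect to the best of all bandwidth matrices, for every $f\in\L_2$.

The decomposition of the criterion and the use of concentration inequalities for U-statistics follow \cite{Stone,LMRB,LMR}. The additional ingredient is a commutation identity which underlies the method of Goldenshluger and Lepski \cite{GL11}. We use it for another purpose, namely to control the linear part of the criterion and the bias of the overfitting estimator.

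\section{Bandwidth selection for square integrable densities}\label{sec:results}

We observe $n\geq2$ i.i.d.\ random vectors $X_1,\ldots,X_n$ of $\R^d$ with density $f\in\L_2$. We write $\|\cdot\|_p$ for the $\L_p$ norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\L_2$, and $\star$ for convolution. Throughout the paper, as in \cite{LMR}, the kernel $K$ is bounded, integrable and even, with $\int K=1$. We put $\kappa=\|K\|_1$.

A bandwidth is an invertible $d\times d$ matrix $h$. We denote its operator norm by $\op h$ and set
\[
V_h=|\det h|,\quad K_h=\frac{K(h^{-1}\cdot)}{V_h},\quad \hat f_h=\frac1n\sum_{i=1}^nK_h(\cdot-X_i),\quad f_h=K_h\star f.
\]
The loss, the bias term, the variance term and the sum of the last two are
\[
\ell_h=\|\hat f_h-f\|^2,\quad b_h=\|f_h-f\|^2,\quad v_h=\frac{\|K_h\|^2}{n}=\frac{\|K\|^2}{nV_h},\quad R_h=b_h+v_h.
\]
Thus $\E\ell_h=R_h-\|f_h\|^2/n$. If $f$ were not in $\L_2$, every $\ell_h$ would be infinite.

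\subsection{The selection method: definition and heuristics}

Let $\H$ be a set of bandwidths and let $h_0$ be a bandwidth, which plays the role of $h_{\min}$ but need not belong to $\H$. The PCO method selects a minimizer $\hat h$ over $\H$ of
\[
\|\hat f_h-\hat f_{h_0}\|^2+\frac{\lambda\|K_h\|^2-\|K_{h_0}-K_h\|^2}{n}.
\]
Expanding the squares and dropping the terms which do not depend on $h$, we see that $\hat h$ minimizes
\begin{equation}\label{crit}
\crit(h)=\|\hat f_h\|^2-\frac2{n^2}\sum_{i\neq j}(K_h\star K_{h_0})(X_i-X_j)+(\lambda-1)v_h.
\end{equation}
In \eqref{crit} we also allow $h_0=0$, with $K_0$ the Dirac mass at the origin and $f_0=f$. The choice $h_0=0$, $\lambda=1$ is least squares cross-validation, with the customary normalization $n^2$ in place of $n(n-1)$.

Let us explain why boundedness seems necessary. Let $\nu(g)=n^{-1}\sum_ig(X_i)-\E g(X_1)$. For cross-validation, the difference between the criterion and the loss contains a multiple of $\nu(f_h)$. One is tempted to subtract $\nu(f)$ and to bound the variance of $\nu(f_h-f)$ by $\|f\|_\infty b_h/n$. This variance is infinite when $f\notin\L_3$. However, only differences between two bandwidths matter, and since convolutions commute,
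\begin{equation}\label{commute}
f_h-f_{h'}=K_h\star(f-f_{h'})-K_{h'}\star(f-f_h).
\end{equation}
Each term on the right is a smoothed bias. For instance, \eqref{commute} gives
\[
\|f_h-f_{h'}\|_\infty\leq\sqrt{nv_hb_{h'}}+\sqrt{nv_{h'}b_h},
\]
a bound which involves only the two risks being compared. The same identity applies to the term $\langle f_h-f_{h'},f_{h_0}-f\rangle$, which is responsible for the bias term in \eqref{old}. It shows that $f_{h_0}-f$ only acts through $K_h\star(f_{h_0}-f)$ and $K_{h'}\star(f_{h_0}-f)$.

\subsection{Oracle inequality}

Let $\H$ be finite, let $p\in[2,\infty]$ be such that $f\in\L_p$, and define $q\in[1,2]$ by $1/p+1/q=1$. The choice $p=q=2$ is always possible. For $\theta\in(0,1)$ and $x\geq1$, set
\begin{align*}
N(\theta)&=\sum_{h\in\H}e^{-\tau_h},\qquad\text{where }\tau_h=\min\left\{\frac{\theta^2(nR_h)^{1/q}}{\|f\|_p},\ \theta\sqrt n\right\},\\
\Delta(\theta,x)&=\max_{h\in\H}\left\{\|K_h\star(f_{h_0}-f)\|^2+\Big(\frac{x^2}{n}-\theta^2\Big)v_h\right\}_+.
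\end{align*}
Our main result is the following.

\begin{theorem}\label{main}
Let $\lambda>0$ and $\Lambda=\max(\lambda,1/\lambda)$. There are constants $c\in(0,1)$ and $C>0$ depending only on $K$ and $\lambda$, and an absolute constant $C_1$, with the following property. For every finite $\H$, every $h_0$, every $p\in[2,\infty]$, every density $f\in\L_p$, and all $x\geq1$ and $\varepsilon\in(0,1)$, with probability at least $1-C_1N(c\varepsilon)e^{-x}$,
\[
\|\hat f_{\hat h}-f\|^2\leq(\Lambda+\varepsilon)\min_{h\in\H}\|\hat f_h-f\|^2+C\,\frac{(x\|f\|_p)^q}{\varepsilon^{2q-1}n}+\frac C\varepsilon\,\Delta(c\varepsilon,x).
\]
\end{theorem}

The proof is given in Section~\ref{proof-main}. We always have
\[
N(\theta)\leq|\H|\qquad\text{and}\qquad\Delta(\theta,x)\leq\kappa^2\|f_{h_0}-f\|^2+\frac{\|K\|^2x^2}{n^2\min_{h\in\H}V_h}.
\]
So the case $p=\infty$ already contains Theorems 2 and 5 of \cite{LMR} and Theorem 2.1 of \cite{VLMR}, with $x$ and $x^2$ in place of $x^2$ and $x^3$.

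Both bounds are usually crude. For diagonal bandwidths with entries in $\{2^{-k}:0\leq k\leq\log_2n\}$, the inequality $nR_h\geq\|K\|^2/V_h$ shows that $N(\theta)$ is bounded in $n$. A fixed confidence level then costs no logarithmic factor. As for $\Delta$, it vanishes under mild conditions. We say that $K$ has bounded variation if its distributional gradient is a finite measure. This holds for the Gaussian, Epanechnikov and uniform kernels.

\begin{proposition}\label{nobias}
Assume that $K$ has bounded variation, that $\int|u||K(u)|du<\infty$, and that $\op h\leq1$ for all $h\in\H$. There is a constant $C(K)$ such that $\Delta(\theta,x)=0$ whenever
\[
\frac{x^2}{n}+C(K)\,n\op{h_0}\|f\|\,\|f_{h_0}-f\|\leq\theta^2.
\]
If $h_0=0$, then $\Delta(\theta,x)=0$ for $x\leq\theta\sqrt n$ without any of these assumptions.
\end{proposition}

For every $f\in\L_2$, $\|f_{h_0}-f\|\to0$ as $h_0\to0$. The condition therefore holds for large $n$ as soon as $\op{h_0}=O(1/n)$ and $x=o(\sqrt n)$, however irregular $f$ is. When $d\geq2$, such a choice of $h_0$ is excluded by the assumption $V_{h_0}\geq\|K\|_\infty\|K\|_1/n$ of \cite{LMR,VLMR}.

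\subsection{Optimality of the oracle inequality}

We now show that neither the order of the remainder term nor the leading constant of Theorem~\ref{main} can be improved. The first statement concerns arbitrary selection rules and the second one concerns PCO.

\begin{theorem}\label{lower}
Let $d=1$ and let $K(u)=(\cos u-\cos2u)/(\pi u^2)$ be the de la Vall\'ee Poussin kernel.
\begin{itemize}
\item[(i)] There are absolute constants $c_0>0$ and $x_0\geq1$ with the following property. Let $p\in[2,\infty]$, $0<\varepsilon\leq1/15$ and $x_0\leq x\leq\varepsilon^2\sqrt n$. There is a set $\H\subset[1/n,1]$ of two bandwidths such that, for every statistic $\tilde h$ with values in $\H$, some density $f$ with $\|f\|_p\leq1$ satisfies
\[
\P\left(\ell_{\tilde h}\geq(1+\varepsilon)\min_{h\in\H}\ell_h+c_0\frac{x^q}{\varepsilon^{2q-1}n}\right)\geq e^{-x}.
\]
\item[(ii)] Let $\lambda>0$ and $\Lambda'<\Lambda$. For large $n$ there are a set $\H$ of two bandwidths and a density $f\leq1$, both depending on $n$, such that with $h_0=\min\H$ we have $f_{h_0}=f$, $n\min_{\H}R_h\to\infty$ and $\P(\ell_{\hat h}\geq\Lambda'\min_{\H}\ell_h)\to1$.
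\end{itemize}
\end{theorem}

Lower bounds valid for all bandwidth selectors originate in the work of Hall and Marron \cite{HM} on smooth densities. Theorem~\ref{lower} is a worst case statement, and it does not rule out smaller remainders for particular kernels, grids or densities.

\subsection{Minimal penalty}

The value $\lambda=0$ remains critical for unbounded densities.

\begin{theorem}\label{minpen}
Let $\lambda<0$, let $\H$ be finite and let $h_0\in\H$. There is a constant $c>0$ depending only on $K$ and $\lambda$ such that, if $\varepsilon\in(0,1)$,
\[
1\leq x\leq c\varepsilon\sqrt n\qquad\text{and}\qquad b_{h_0}+\frac{x^2\|f\|^2}{n}\leq(c\varepsilon)^4v_{h_0},
\]
then $V_{\hat h}\leq(1+\varepsilon)V_{h_0}$ with probability at least $1-C_1|\H|e^{-x}$.
\end{theorem}

Theorems 3 and 4 of \cite{LMR} assume that $f$ is bounded, that $b_{h_0}=o(v_{h_0})$ and that $V_{h_0}\leq(\log n)^\beta/n$. They give the factor $2.1-1/\lambda$ with $x=(n/\log n)^{1/3}$. Under the last two of these assumptions, Theorem~\ref{minpen} gives for large $n$ the factor $1+\varepsilon$ with $x=n^a$, for any $a\in(0,1/2)$.

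\subsection{Asymptotic optimality and adaptive minimax rates}

We turn to sets of bandwidths which may be infinite. Let $\B(a)$ be the set of matrices whose singular values all lie in $[a,1]$. We fix $A\geq1$ and consider two situations:
\begin{itemize}
\item[(PCO)] $K$ has bounded variation, $h_0\in\B(n^{-A})$ and $\op{h_0}\leq A/n$;
\item[(CV)] $K$ is H\"older continuous and $h_0=0$.
\end{itemize}

\begin{theorem}\label{universal}
Assume that $|K(u)|\leq a_1e^{-a_2|u|}$ for some $a_1,a_2>0$, that (PCO) or (CV) holds, and that $\lambda=1$. Let $\H_n$ be a nonempty closed subset of $\B(n^{-A})$ and let $\hat h$ be a measurable minimizer of \eqref{crit} over $\H_n$. The following statements hold for every density $f\in\L_2$.
\begin{itemize}
\item[(i)] As $n\to\infty$,
\[
\frac{\|\hat f_{\hat h}-f\|^2}{\inf_{h\in\H_n}\|\hat f_h-f\|^2}\to1\quad\text{a.s.},\qquad
\frac{\E\|\hat f_{\hat h}-f\|^2}{\inf_{h\in\H_n}\E\|\hat f_h-f\|^2}\to1.
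\]
\item[(ii)] Let $\G$ be a set of bandwidths containing $aI_d$ for all $a>0$. If $\G\cap\B(A/n)\subset\H_n\subset\G$, both infima in (i) may be taken over $\G$.
\item[(iii)] In the case (CV), the almost sure convergence also holds when both the minimization of \eqref{crit} and the infimum are over $\{aI_d:a>0\}$.
\end{itemize}
\end{theorem}

In (ii), $\G$ may consist of the scalar, the diagonal, the positive definite or all the invertible matrices. For $d=1$, (iii) is the conclusion of Stone's theorem \cite{Stone} under the sole assumption $f\in\L_2$.

Uniform bounds follow in the same way. For $\boldsymbol\beta\in(0,\infty)^d$ and $L>0$, let $\mathcal N(\boldsymbol\beta,L)$ be the set of densities such that $\|f\|\leq L$ and $\|f_h-f\|\leq L\sum_jh_j^{\beta_j}$ for every $h=\mathrm{diag}(h_1,\ldots,h_d)$ with entries in $(0,1]$. For the kernels of order larger than $\max_j\beta_j$ used in Section~3.4 of \cite{LMR}, every anisotropic Nikol'skii ball of $\L_2$ with smoothness $\boldsymbol\beta$ is contained in such a set, by Lemma~3 of \cite{GL14}.

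\begin{corollary}\label{rates}
Let $K$ be as in Proposition~\ref{nobias}, let $\lambda>0$ and $h_0=n^{-2}I_d$, and let $\H$ consist of the diagonal matrices with entries in $\{2^{-k}:0\leq k\leq\log_2n\}$. Then, with $1/\bar\beta=\sum_j1/\beta_j$,
\[
\sup_{f\in\mathcal N(\boldsymbol\beta,L)}\E\|\hat f_{\hat h}-f\|^2\leq C(\boldsymbol\beta,L,K,\lambda)\,n^{-\frac{2\bar\beta}{2\bar\beta+1}}.
\]
\end{corollary}

This is the classical minimax rate. What the corollary adds to Corollary 7 of \cite{LMR} is that PCO attains it over the whole ball, without a bound on $\|f\|_\infty$.

\section{Conclusion}

The calibration of PCO found in \cite{LMR}, with a minimal penalty at $\lambda=0$ and an optimal one at $\lambda=1$, is valid for every density for which the quadratic loss is finite. Further integrability of $f$ only affects the remainder term, whose worst case order is $(x\|f\|_p)^q\varepsilon^{1-2q}/n$. Our results also suggest taking the overfitting bandwidth of order $1/n$ or less in every direction. We have not treated the critical value $\lambda=0$, nor the minimization of the criterion over all non scalar bandwidths without any restriction on their singular values.

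\section{Proofs of Section \ref{sec:results}}

We write $\square$ for absolute constants and $C_K$ for constants depending only on $K$. Their values may differ between occurrences. We use two classical inequalities. The first one is Bernstein's inequality \cite{BLM}: for a bounded function $g$ and $t>0$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{bernstein}
|\nu(g)|\leq\sqrt{\frac{2t\,\E g^2(X_1)}{n}}+\frac{t\|g\|_\infty}{n}.
\end{equation}
The second one is due to Gin\'e, Lata{\l}a and Zinn \cite{GLZ}. See also \cite{HRB} and Proposition 2.2 of \cite{LMRB}.

\begin{proposition}\label{ustat}
Let $G$ be a bounded symmetric measurable function such that $\E G(s,X_1)=0$ for all $s$. Set
\begin{gather*}
A_1=\|G\|_\infty,\qquad A_2^2=n\sup_s\E G^2(s,X_1),\qquad A_3^2=n^2\,\E G^2(X_1,X_2),\\
A_4=n\sup\big\{\E[G(X_1,X_2)a(X_1)b(X_2)]:\ \E a^2(X_1)\leq1,\ \E b^2(X_1)\leq1\big\}.
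\end{gather*}
For every $t>0$, with probability at least $1-\square e^{-t}$,
\[
\Big|\sum_{i\neq j}G(X_i,X_j)\Big|\leq\square\big(A_3\sqrt t+A_4t+A_2t^{3/2}+A_1t^2\big).
\]
\end{proposition}

All our upper bounds are consequences of the next result, which we prove first.

\begin{theorem}\label{general}
There is a constant $C_*\geq1$ depending only on $K$ such that the following holds. Let $\lambda\in\R$, let $\H$ be finite, let $h_0$ be arbitrary, and let $f\in\L_p$, $\theta\in(0,1)$ and $x\geq1$. Set
\[
\rho=\frac{(x\|f\|_p)^q}{\theta^{2q-1}n}+\frac{\Delta(\theta,x)}{\theta}.
\]
There is a random variable $Z$ such that, with probability at least $1-C_1N(\theta)e^{-x}$, for all $h\in\H$,
\[
|\ell_h-R_h|+|\crit(h)-Z-b_h-\lambda v_h|\leq C_*(\theta R_h+\rho).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{general}}

The role of $\|f\|_\infty$ is played by $M_h=\big\||K_h|\star f\big\|_\infty$. By H\"older's inequality, and since $\|K\|_q\leq\max(\kappa,\|K\|)$,
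\begin{equation}\label{holder}
M_h\leq\|K\|_qV_h^{-1/p}\|f\|_p\leq C_K\|f\|_p(nv_h)^{1/p}.
\end{equation}
For $t\geq1$, we set
\[
S_h(t)=\frac{tM_h+t^2v_h}{n}.
\]
If $h'$ is a bandwidth or $0$, then $\|f_h\|_\infty\leq M_h$ and $\|f_{h'}\|_1\leq\kappa$, so that
\begin{equation}\label{small}
|\langle f_h,f_{h'}\rangle|/n\leq\kappa S_h(t).
\end{equation}
For an even, bounded and integrable function $L$, let
\[
G_L(s,u)=L(s-u)-(L\star f)(s)-(L\star f)(u)+\langle L\star f,f\rangle
\]
and $U(L)=n^{-2}\sum_{i\neq j}G_L(X_i,X_j)$. Then
\begin{equation}\label{hoeffding}
\frac1{n^2}\sum_{i\neq j}L(X_i-X_j)=U(L)+\Big(1-\frac1n\Big)\big(2\nu(L\star f)+\langle L\star f,f\rangle\big).
\end{equation}

\begin{lemma}\label{conc}
Let $h$ be a bandwidth, let $h'$ be a bandwidth or $0$, let $w\in\L_2$ and let $t\geq1$. With probability at least $1-\square e^{-t}$,
\begin{align}
|\nu(K_h\star w)|&\leq C_K\|w\|\sqrt{S_h(t)},\label{lin}\\
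|U(K_h\star K_{h'})|&\leq C_K\big(\sqrt{v_hS_h(t)}+S_h(t)\big).\label{quad}
\end{align}
\end{lemma}

\begin{proof}
Let $g=K_h\star w$. The Cauchy--Schwarz inequality gives $\|g\|_\infty\leq\sqrt{nv_h}\|w\|$ and $g^2\leq\kappa\,|K_h|\star w^2$. As $K$ is even,
\[
\E g^2(X_1)\leq\kappa\int w^2\,(|K_h|\star f)\leq\kappa M_h\|w\|^2,
\]
and \eqref{lin} follows from \eqref{bernstein}.

Now let $L=K_h\star K_{h'}$. Whatever $h'$ is,
\[
\|L\|_\infty\leq\kappa\|K_h\|_\infty\leq C_Knv_h,\qquad\big\||L|\star f\big\|_\infty\leq\kappa M_h.
\]
We apply Proposition~\ref{ustat} to $G_L$. First, $A_1\leq4\|L\|_\infty\leq C_Knv_h$. Next, $G_L(s,X_1)$ is obtained by centering $L(s-X_1)-(L\star f)(X_1)$, and $(L\star f)^2\leq L^2\star f$. Hence
\[
\E G_L^2(s,X_1)\leq4\|L^2\star f\|_\infty\leq C_Knv_hM_h,
\]
which gives $A_2^2\leq C_Kn^2v_hM_h$ and $A_3^2\leq C_Kn^3v_hM_h$. Finally, let $a$ and $b$ be as in the definition of $A_4$, and let $\bar a$ and $\bar b$ be their centered versions. Then
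\begin{align*}
\E[G_L(X_1,X_2)a(X_1)b(X_2)]&=\E[L(X_1-X_2)\bar a(X_1)\bar b(X_2)]\\
&\leq\tfrac12\E\big[|L(X_1-X_2)|\big(\bar a^2(X_1)+\bar b^2(X_2)\big)\big]\leq\kappa M_h,
\end{align*}
so $A_4\leq\kappa nM_h$. After division by $n^2$ we obtain
\[
|U(L)|\leq C_K\left(\sqrt{v_h\frac{tM_h}{n}}+\frac{tM_h}{n}+\sqrt{\frac{tM_h}{n}\cdot\frac{t^2v_h}{n}}+\frac{t^2v_h}{n}\right),
\]
which implies \eqref{quad}.
\end{proof}

We begin with the loss. We have $\langle\hat f_h-f_h,f_h-f\rangle=\nu(K_h\star(f_h-f))$ and, separating the diagonal terms,
\[
\|\hat f_h-f_h\|^2=U(K_h\star K_h)+v_h-\frac2n\nu(K_h\star f_h)-\frac{\|f_h\|^2}{n}.
\]
Therefore
\[
\ell_h-R_h=U(K_h\star K_h)+2\nu\big(K_h\star(f_h-f-f_h/n)\big)-\frac{\|f_h\|^2}{n}.
\]
By \eqref{small}, $\|f_h-f-f_h/n\|\leq\sqrt{R_h}+\sqrt{\kappa S_h(t)}$. Lemma~\ref{conc} then shows that, with probability at least $1-\square e^{-t}$,
\begin{equation}\label{loss}
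|\ell_h-R_h|\leq C_K\big(\sqrt{R_hS_h(t)}+S_h(t)\big).
\end{equation}

We turn to the criterion. Let $L_h=K_h\star K_{h_0}$ and
\[
D_h=\crit(h)-(\lambda-1)v_h+\|f\|^2-\ell_h=2\langle\hat f_h,f\rangle-\frac2{n^2}\sum_{i\neq j}L_h(X_i-X_j).
\]
Define $Tg=g-2(1-1/n)K_{h_0}\star g$. The operator $T$ commutes with convolutions and its norm on $\L_2$ is at most $1+2\kappa$. From $\langle\hat f_h,f\rangle=\nu(f_h)+\langle f_h,f\rangle$ and \eqref{hoeffding}, we get
\begin{equation}\label{D}
D_h=-2U(L_h)+2\nu(Tf_h)+2\langle f_h,f-f_{h_0}\rangle+\frac2n\langle f_h,f_{h_0}\rangle.
\end{equation}
Let $h_*$ be a (deterministic) minimizer of $R_h$ over $\H$ and let $Z=D_{h_*}-\|f\|^2$. Then
\begin{equation}\label{Z}
\crit(h)-Z-b_h-\lambda v_h=(D_h-D_{h_*})+(\ell_h-R_h).
\end{equation}

Fix $h\in\H$, take $t=x+\tau_h$ and set
\[
\Gamma=\max_{k\in\{h,h_*\}}\big\{S_k(t)+\|K_k\star(f_{h_0}-f)\|^2\big\}.
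\]
Note that $b_h$, $b_{h_*}$, $v_h$ and $v_{h_*}$ are all at most $R_h$. Identity \eqref{commute} gives
\begin{align*}
\nu(Tf_h-Tf_{h_*})&=\nu\big(K_h\star T(f-f_{h_*})\big)-\nu\big(K_{h_*}\star T(f-f_h)\big),\\
\langle f_h-f_{h_*},f-f_{h_0}\rangle&=\langle f-f_{h_*},K_h\star(f-f_{h_0})\rangle-\langle f-f_h,K_{h_*}\star(f-f_{h_0})\rangle.
\end{align*}
By \eqref{lin}, the first line is at most $C_K\sqrt{R_h\Gamma}$ in absolute value, with probability at least $1-\square e^{-t}$. By the Cauchy--Schwarz inequality, the second line is at most $2\sqrt{R_h\Gamma}$ in absolute value. The first and last terms of \eqref{D}, at $h$ and at $h_*$, are controlled by \eqref{quad} and \eqref{small}. Together with \eqref{loss}, this shows that with probability at least $1-\square e^{-x-\tau_h}$,
\begin{equation}\label{both}
|\ell_h-R_h|+|D_h-D_{h_*}|\leq C_K\big(\sqrt{R_h\Gamma}+\Gamma\big)\leq C_K\Big(\theta R_h+\frac\Gamma\theta\Big).
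\end{equation}

It remains to bound $\Gamma$. Let $k\in\{h,h_*\}$. By the definition of $\Delta$,
\[
\|K_k\star(f_{h_0}-f)\|^2+\frac{x^2v_k}{n}\leq\Delta(\theta,x)+\theta^2R_h.
\]
By \eqref{holder} and the definition of $\tau_h$,
\[
\frac{\tau_hM_k+\tau_h^2v_k}{n}\leq C_K\theta^2R_h.
\]
By \eqref{holder} and Young's inequality, which is not needed when $p=\infty$,
\[
\frac{xM_k}{n}\leq\frac{C_K}{n}(\theta^2nR_h)^{1/p}\,\theta^{-2/p}x\|f\|_p\leq C_K\left(\theta^2R_h+\theta^{2-2q}\frac{(x\|f\|_p)^q}{n}\right).
\]
Since $t^2\leq2x^2+2\tau_h^2$, these three bounds give $\Gamma\leq C_K(\theta^2R_h+\theta\rho)$. We insert this in \eqref{both}, use \eqref{Z}, and sum the exceptional probabilities over $h\in\H$.

\subsection{Proof of Theorem~\ref{main}}\label{proof-main}

Take $\theta=c\varepsilon$, $\eta=C_*\theta$ and $r=C_*\rho$, with $c$ small enough to ensure that $\eta\leq(\lambda\wedge1)/2$. On the event of Theorem~\ref{general}, the inequality $\crit(\hat h)\leq\crit(h)$ yields, for every $h\in\H$,
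\begin{equation}\label{compare}
b_{\hat h}+\lambda v_{\hat h}-\eta R_{\hat h}\leq b_h+\lambda v_h+\eta R_h+2r.
\end{equation}
Hence
\begin{equation}\label{compareR}
\big((\lambda\wedge1)-\eta\big)R_{\hat h}\leq\big((\lambda\vee1)+\eta\big)R_h+2r.
\end{equation}
On the same event, $\ell_{\hat h}\leq(1+\eta)R_{\hat h}+r$ and $(1-\eta)R_h\leq\ell_h+r$. Thus
\[
\ell_{\hat h}\leq\frac{(1+\eta)\big((\lambda\vee1)+\eta\big)}{(1-\eta)\big((\lambda\wedge1)-\eta\big)}\,\ell_h+C(\lambda)r\leq\big(\Lambda+C(\lambda)\eta\big)\ell_h+C(\lambda)r
\]
for some constant $C(\lambda)$. The theorem follows by decreasing $c$ so that $C(\lambda)C_*c\leq1$.

\subsection{Proof of Proposition~\ref{nobias}}

The case $h_0=0$ is immediate. Otherwise, let $\mathrm{TV}(K)$ be the total mass of the gradient of $K$, so that $\|K(\cdot-z)-K\|_1\leq\mathrm{TV}(K)|z|$ for all $z$. Then
\[
\|K_h\star K_{h_0}-K_h\|_1\leq\int|K(u)|\,\|K(\cdot-h^{-1}h_0u)-K\|_1du\leq C_K\op{h^{-1}}\op{h_0}.
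\]
The singular values of $h$ are at most $1$, so $\op{h^{-1}}\leq1/V_h=nv_h/\|K\|^2$. Consequently
\[
\|K_h\star(f_{h_0}-f)\|\leq C_K\,n\op{h_0}\|f\|\,v_h.
\]
The same norm is also at most $\kappa\|f_{h_0}-f\|$. Multiplying the two bounds gives
\[
\|K_h\star(f_{h_0}-f)\|^2\leq C(K)\,n\op{h_0}\|f\|\,\|f_{h_0}-f\|\,v_h,
\]
and the result follows from the definition of $\Delta$.

\subsection{Proof of Theorem~\ref{lower}}

Let $\F g(\omega)=\int e^{i\omega\cdot u}g(u)du$ denote the Fourier transform. The Fej\'er density $\phi(u)=(1-\cos u)/(\pi u^2)$ satisfies $\F\phi(\omega)=(1-|\omega|)_+$, $\|\phi\|_\infty=1/(2\pi)$ and $\|\phi\|^2=1/(3\pi)$. We also have $\F K(\omega)=\min\{1,(2-|\omega|)_+\}$ and $\|K\|^2=4/(3\pi)$.

For $\mu\in(0,1)$ and $|s|\leq1/2$, set $h=\mu^q$, $v=v_h=4/(3\pi nh)$, $\phi_h=h^{-1}\phi(\cdot/h)$ and
\[
\psi(u)=\mu\phi_h(u)\cos(3u/h),\qquad f^s=(1-\mu)\phi+\mu\phi_h+s\psi.
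\]
The support of $\F\psi$ lies in $\{2/h\leq|\omega|\leq4/h\}$ and that of $\F(f^s-s\psi)$ lies in $[-1/h,1/h]$. Hence $\int\psi=0$, and $f^s$ is a density with $f^s\geq\mu\phi_h/2$. Moreover, for every $m\geq4$,
\begin{equation}\label{example}
K_{h/m}\star f^s=f^s,\qquad K_h\star f^s=f^s-s\psi,\qquad\|\psi\|^2=\frac{\mu^2\|\phi\|^2}{2h}=\frac{\mu^2nv}{8}.
\end{equation}
Since $\|\phi\|_p\leq(2\pi)^{-1/q}\leq(2\pi)^{-1/2}$, $\mu\|\phi_h\|_p=\|\phi\|_p$ and $h\leq\mu$, we also have
\begin{equation}\label{norms}
\|f^s\|_p\leq\frac{5}{2\sqrt{2\pi}}\leq1,\qquad\|f^s\|_\infty\leq\frac{5\mu}{4\pi h}\leq\mu nv.
\end{equation}

\medskip\noindent\textbf{Proof of (i).} Take $\mu=384\varepsilon^2/x$ and $\H=\{h/4,h\}$. If $x_0\geq14$, then $384/\sqrt n\leq\mu\leq1/8$, and in particular $\H\subset[1/n,1]$. Let
\[
s_0=\sqrt{24/(n\mu^2)},\qquad s_\pm=(1\pm2\varepsilon)s_0.
\]
These three numbers are smaller than $1/2$. For $\sigma\in\{-,0,+\}$, let $\P_\sigma$ be the law of the sample under $f^{s_\sigma}$, and let $\ell_k^\sigma=\|\hat f_k-f^{s_\sigma}\|^2$ for $k\in\H$.

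We first work under $\P_0$, and $\nu$ is centered accordingly. By \eqref{example}, $s_0^2\|\psi\|^2=3v$, so $R_h=R_{h/4}=4v$. By \eqref{norms} and $1/n\leq\mu$, we have $S_k(t)\leq\square t^2\mu v$ for $k\in\H$. We apply \eqref{loss} with $t$ a large absolute constant. With probability at least $7/8$, for both $k\in\H$,
\[
|\ell_k^0-4v|\leq\square\sqrt\mu\,v\leq\varepsilon v,
\]
where the last inequality holds if $x_0$ is large enough. By \eqref{norms}, the variance of $s_0\nu(\psi)$ is at most $3\mu v^2$. So $|s_0\nu(\psi)|\leq v$ with probability at least $1-3\mu\geq5/8$. The intersection $\Omega$ of these two events satisfies $\P_0(\Omega)\geq1/2$.

Expanding the square, we have
\[
\ell_k^\pm=\ell_k^0\mp4\varepsilon s_0\langle\hat f_k-f^{s_0},\psi\rangle+12\varepsilon^2v.
\]
Since $K_h\star\psi=0$ and $K_{h/4}\star\psi=\psi$, the quantity $s_0\langle\hat f_k-f^{s_0},\psi\rangle$ equals $-3v$ for $k=h$ and $s_0\nu(\psi)$ for $k=h/4$. Therefore, on $\Omega$,
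\[
\ell_h^+-\ell_{h/4}^+\geq6\varepsilon v,\qquad\ell_{h/4}^--\ell_h^-\geq6\varepsilon v,
\]
and these four losses are at most $(4+13\varepsilon+12\varepsilon^2)v\leq5v$. Put $\Omega_+=\Omega\cap\{\tilde h=h\}$ and $\Omega_-=\Omega\cap\{\tilde h=h/4\}$. On $\Omega_\pm$,
\[
\ell_{\tilde h}^\pm\geq(1+\varepsilon)\min_{k\in\H}\ell_k^\pm+\varepsilon v,\qquad\text{with}\quad\varepsilon v\geq\frac{4}{3\pi\,384^2}\cdot\frac{x^q}{\varepsilon^{2q-1}n}.
\]
There is a sign $\sigma$ such that $\P_0(\Omega_\sigma)\geq1/4$. For this sign,
\[
\int\frac{(f^{s_0})^2}{f^{s_\sigma}}=1+4\varepsilon^2s_0^2\int\frac{\psi^2}{f^{s_\sigma}}\leq1+8\varepsilon^2s_0^2\mu=1+\frac{x}{2n}.
\]
The Cauchy--Schwarz inequality gives $\P_0(\Omega_\sigma)^2\leq e^{x/2}\P_\sigma(\Omega_\sigma)$. Hence $\P_\sigma(\Omega_\sigma)\geq e^{-x/2}/16\geq e^{-x}$, and (i) holds with $f=f^{s_\sigma}$.

\medskip\noindent\textbf{Proof of (ii).} Take $p=\infty$, $h=\mu=n^{-1/4}$ and $\H=\{h/m,h\}$, where $m\geq4$ is fixed. For a fixed $y>0$, let $f=f^s$ with $s^2=8y/(n\mu^2)$, which tends to $0$. By \eqref{example}, $b_{h/m}=0$, $v_{h/m}=mv$ and $b_h=yv$. Moreover $nv$ is of order $n^{1/4}$.

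We apply Theorem~\ref{general} with $x=\log n$ and an arbitrarily small fixed $\theta$. Then $\Delta(\theta,x)=0$ for large $n$, and $\rho=o(v)$. Hence, in probability,
\[
\frac{\ell_{h/m}}{v}\to m,\qquad\frac{\ell_h}{v}\to y+1,\qquad\frac{\crit(h)-\crit(h/m)}{v}\to y-\lambda(m-1).
\]
If $\lambda\geq1$, take $y=\lambda(m-1)-1$. Then $\P(\hat h=h)\to1$ and $\ell_h/\ell_{h/m}\to\lambda(m-1)/m$. If $\lambda<1$, take $y=\lambda(m-1)+1$. Then $\P(\hat h=h/m)\to1$ and $\ell_{h/m}/\ell_h\to m/(\lambda(m-1)+2)$. In both cases the limit exceeds $\Lambda'$ when $m$ is large enough.

\subsection{Proof of Theorem~\ref{minpen}}

We apply Theorem~\ref{general} with $p=2$ and $\theta=c\varepsilon$, where $c$ is small enough to ensure that $\eta=C_*\theta\leq1$. Since $x\leq\theta\sqrt n$, we have $\Delta(\theta,x)\leq\kappa^2b_{h_0}$, and the assumption gives $\rho\leq\kappa^2\theta v_{h_0}$. Inequality \eqref{compare} holds whatever the sign of $\lambda$. For $h=h_0$ it reads
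\[
(1-\eta)b_{\hat h}-(|\lambda|+\eta)v_{\hat h}\leq(1+\eta)b_{h_0}-(|\lambda|-\eta)v_{h_0}+2C_*\rho.
\]
It follows that $(|\lambda|+C_*\theta)v_{\hat h}\geq(|\lambda|-C_K\theta)v_{h_0}$. If $c$ is small enough, this gives $V_{\hat h}/V_{h_0}=v_{h_0}/v_{\hat h}\leq1+\varepsilon$.

\subsection{Proof of Theorem~\ref{universal}}

In this proof, the positive constants $c$ and $C$ may depend on $K$, $f$ and $A$.

\medskip\noindent\textbf{Step 1: a lower bound for the risk.} Let $B$ be a ball centered at $0$ on which $|\F f|\geq1/2$. For any $d\times d$ matrix $h$, set
\[
\Phi(h)=\int_B\big(1-\F K(h^T\omega)\big)^2d\omega.
\]
By Plancherel's formula, $b_h\geq c\,\Phi(h)$. As $K$ is even and decays exponentially, $\F K$ is real and extends holomorphically to a tube around $\R^d$. So $\Phi$ is real analytic.

The only zero of $\Phi$ is $h=0$. Indeed, if $\Phi(h)=0$ with $h\neq0$, then $\F K=1$ on a segment, hence on a whole line, which contradicts the Riemann--Lebesgue lemma. The inequality of Lojasiewicz \cite{Loj} states that, on a compact set, the modulus of a real analytic function is at least a constant times some power of the distance to its zero set. Thus $\Phi(h)\geq c\op h^m$ for $\op h\leq1$, with some $m>0$.

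For every $r>0$, the set $\{\omega:|h^T\omega|\leq r\}$ lies in a slab of width $2r/\op h$. So $\Phi(h)$ tends to the volume of $B$ as $\op h\to\infty$. By continuity, we conclude that
\begin{equation}\label{biaslower}
\Phi(h)\geq c\min(1,\op h^m)\quad\text{for all }h.
\end{equation}
Since $V_h\leq\op h^d$, we obtain, by comparing $\op h$ with $n^{-1/(m+d)}$, that every bandwidth satisfies
\begin{equation}\label{risklower}
R_h\geq c\,n^{\gamma-1},\qquad\gamma=\frac{d}{m+d}\in(0,1).
\end{equation}

\medskip\noindent\textbf{Step 2: discretization.} Let $Q$ be a matrix with $0<\delta=\op{Q-I_d}\leq1/2$, and let $g=K(Q\,\cdot)-K$ and $r=\delta^{-1/2}$. We have $|g(u)|\leq2a_1e^{-a_2|u|/2}$.

In the case (PCO),
\[
\int_{|u|\leq r}|g(u)|du\leq2^dr\delta\,\mathrm{TV}(K).
\]
For smooth $K$ this follows by integrating the gradient along the segment $[u,Qu]$ and changing variables, and the general case follows by mollification. Hence $\|g\|_1\leq C\delta^{1/2}$. In the case (CV), if $\alpha_0$ is the H\"older exponent of $K$, then $|g(u)|\leq C(r\delta)^{\alpha_0}$ for $|u|\leq r$. Hence $\|g\|_\infty\leq C\delta^{\alpha_0/2}$. As $\|g\|^2\leq\|g\|_1\|g\|_\infty$, in both cases $\|g\|\leq C\delta^\alpha$ for some $\alpha\in(0,1)$.

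Now let $h,h'\in\B(n^{-A})$ with $\op{h-h'}\leq n^{-A}/2$. Taking $Q=h'^{-1}h$, we get
\[
\|K_h-K_{h'}\|\leq Cn^C\op{h-h'}^\alpha,
\]
and in the case (CV) the same bound holds for $\|K_h-K_{h'}\|_\infty$. Both $\|\hat f_h-\hat f_{h'}\|$ and $\|f_h-f_{h'}\|$ are at most $\|K_h-K_{h'}\|$. In the case (PCO), $\|(K_h-K_{h'})\star K_{h_0}\|_\infty\leq\|K_{h_0}\|\|K_h-K_{h'}\|$. Finally, $\|K_k\|\leq\|K\|n^{Ad/2}$ for all $k\in\B(n^{-A})$.

It follows that $\ell_h$, $b_h$, $v_h$ and $\crit(h)$ are continuous on $\B(n^{-A})$. Moreover, there is a constant $A'$ such that, for large $n$ and for every sample, each of them varies by at most $1/n$ between two points at distance at most $n^{-A'}$.

\medskip\noindent\textbf{Step 3: proof of (i).} Choose an $n^{-A'}$-net of $\H_n$, contained in $\H_n$, with at most $Cn^{A'd^2}$ points. We apply Theorem~\ref{general} to this net with $p=2$, $x=n^{\gamma/3}$ and a fixed $\theta$. By Proposition~\ref{nobias}, $\Delta(\theta,x)=0$ for large $n$. By \eqref{risklower}, both $\rho=O(n^{2\gamma/3-1})$ and the discretization error are $o(\inf_hR_h)$. So, for every $\eta\in(0,1/2)$ and all large $n$, with probability at least $1-\exp(-n^{\gamma/4})$,
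\begin{equation}\label{uniform}
|\ell_h-R_h|+|\crit(h)-Z-R_h|\leq\eta R_h\quad\text{for all }h\in\H_n.
\end{equation}
On this event,
\[
(1-\eta)\inf_{\H_n}R_h\leq\inf_{\H_n}\ell_h\leq\ell_{\hat h}\leq\frac{(1+\eta)^2}{1-\eta}\inf_{\H_n}R_h.
\]
The Borel--Cantelli lemma gives the almost sure convergence. We always have $\ell_{\hat h}\leq Cn^{Ad}$, so the exceptional event contributes $o(1/n)$ to $\E\ell_{\hat h}$. As $|\E\ell_h-R_h|\leq\kappa^2\|f\|^2/n$, the second convergence follows from \eqref{risklower}.

\medskip\noindent\textbf{Step 4: proof of (ii).} For large $n$, the matrix $n^{-1/(2d)}I_d$ belongs to $\H_n$, so $\inf_{\H_n}R_h\to0$. It is therefore enough to show that almost surely, for large $n$, we have $\ell_h\geq c$ for all bandwidths $h\notin\B(A/n)$. Indeed, this also implies that $\E\ell_h\geq c/2$ for all these $h$ when $n$ is large. We distinguish three cases.

First, let $\op h>1$, and let $\varphi_n$ be the empirical characteristic function. By Plancherel's formula,
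\[
(2\pi)^{d/2}\sqrt{\ell_h}\geq\frac12\sqrt{\Phi(h)}-\kappa\Big(\int_B|\varphi_n-\F f|^2\Big)^{1/2}.
\]
The last term does not depend on $h$ and tends to $0$ almost surely. We conclude by \eqref{biaslower}.

Secondly, let $h\in\B(n^{-2})\setminus\B(A/n)$. Then $V_h\leq A/n$, so $R_h\geq\|K\|^2/A$. We conclude by \eqref{uniform}, applied to the set $\B(n^{-2})$ with $A\vee2$ in place of $A$.

In the remaining case, $V_h\leq n^{-2}$. Choose $r$ such that $\int_{|u|>r}|K|\leq1/2$, and let $W=\bigcup_i\{X_i+hu:|u|\leq r\}$. Then $\int_W\hat f_h\geq1/2$, while the volume of $W$ is at most $CnV_h\leq C/n$. Hence $\|\hat f_h\|^2\geq cn$, and $\ell_h\geq1$ for large $n$.

\medskip\noindent\textbf{Step 5: proof of (iii).} We identify $aI_d$ with $a$. By (ii) with $A=5$, it suffices to show that almost surely, for large $n$, the minimizers of $\crit$ over $(0,\infty)$ are its minimizers over $[n^{-5},1]$. The function $J=K\star K-2K$ is continuous and decays exponentially. With $J_a=a^{-d}J(\cdot/a)$,
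\[
\crit(a)=v_a+\frac1{n^2}\sum_{i\neq j}J_a(X_i-X_j),\qquad\E J_a(X_1-X_2)=b_a-\|f\|^2.
\]
By the strong law of large numbers for U-statistics, $\crit(a)\to b_a-\|f\|^2$ almost surely for each $a$. The convergence is uniform over $a\geq1$, because $\{J_a:a\geq1\}$ is totally bounded for the supremum norm.

By \eqref{biaslower}, we can fix $a_*\in(0,1)$ such that $b_{a_*}<\min(\|f\|^2,\inf_{a\geq1}b_a)$. Then almost surely, for large $n$,
\[
\crit(a_*)<\min\Big(0,\inf_{a\geq1}\crit(a)\Big).
\]
Finally, the density of $X_1-X_2$ is bounded by $\|f\|^2$. By the Borel--Cantelli lemma, almost surely $\min_{i<j\leq n}|X_i-X_j|\geq n^{-4}$ for large $n$. For such $n$ and all $a\leq n^{-5}$,
\[
\crit(a)\geq a^{-d}\big(\|K\|^2/n-Ce^{-cn}\big),
\]
which is positive when $n$ is large. This proves (iii).

\subsection{Proof of Corollary~\ref{rates}}

Here $C$ depends only on $\boldsymbol\beta$, $L$, $K$ and $\lambda$. We always have $\ell_{\hat h}\leq2L^2+2\|K\|^2n^d$, so we may assume that $n$ is large. We apply Theorem~\ref{general} with $p=2$, $\theta=(\lambda\wedge1)/(2C_*)$ and $x=(d+2)\log n$. Since
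\[
n\op{h_0}\|f\|\,\|f_{h_0}-f\|\leq(1+\kappa)L^2/n,
\]
Proposition~\ref{nobias} gives $\Delta(\theta,x)=0$ for large $n$, uniformly over the class. The exceptional event has probability at most $C_1(1+\log_2n)^dn^{-d-2}$. By \eqref{compareR},
\[
\E\ell_{\hat h}\leq C\Big(\min_{h\in\H}R_h+\frac{(\log n)^2}{n}\Big).
\]
Let $h_j$ be the smallest integer power of $2$ which is at least $n^{-\bar\beta/(\beta_j(2\bar\beta+1))}$. Then $h=\mathrm{diag}(h_1,\ldots,h_d)$ belongs to $\H$ and $R_h\leq Cn^{-2\bar\beta/(2\bar\beta+1)}$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{Birge}\textsc{Birg\'e, L.} Model selection for density estimation with $\L_2$-loss. \textit{Probab. Theory Related Fields} \textbf{158}, 533--574 (2014).

\bibitem{BLM}\textsc{Boucheron, S., Lugosi, G.} and \textsc{Massart, P.} \textit{Concentration Inequalities}. Oxford University Press (2013).

\bibitem{Bowman}\textsc{Bowman, A.W.} An alternative method of cross-validation for the smoothing of density estimates. \textit{Biometrika} \textbf{71}, 353--360 (1984).

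\bibitem{Dalelane}\textsc{Dalelane, C.} Exact oracle inequality for a sharp adaptive kernel density estimator. arXiv:math/0504382 (2005).

\bibitem{GLZ}\textsc{Gin\'e, E., Lata{\l}a, R.} and \textsc{Zinn, J.} Exponential and moment inequalities for U-statistics. In \textit{High Dimensional Probability II}, 13--38. Birkh\"auser (2000).

\bibitem{GL11}\textsc{Goldenshluger, A.} and \textsc{Lepski, O.} Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \textit{Ann. Statist.} \textbf{39}, 1608--1632 (2011).

\bibitem{GL14}\textsc{Goldenshluger, A.} and \textsc{Lepski, O.} On adaptive minimax density estimation on $\R^d$. \textit{Probab. Theory Related Fields} \textbf{159}, 479--543 (2014).

\bibitem{Hall}\textsc{Hall, P.} Large sample optimality of least squares cross-validation in density estimation. \textit{Ann. Statist.} \textbf{11}, 1156--1174 (1983).

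\bibitem{HM}\textsc{Hall, P.} and \textsc{Marron, J.S.} On the amount of noise inherent in bandwidth selection for a kernel density estimator. \textit{Ann. Statist.} \textbf{15}, 163--181 (1987).

\bibitem{HRB}\textsc{Houdr\'e, C.} and \textsc{Reynaud-Bouret, P.} Exponential inequalities, with constants, for U-statistics of order two. In \textit{Stochastic Inequalities and Applications}, 55--69. Birkh\"auser (2003).

\bibitem{LMR}\textsc{Lacour, C., Massart, P.} and \textsc{Rivoirard, V.} Estimator selection: a new method with applications to kernel density estimation. \textit{Sankhya A} \textbf{79}, 298--335 (2017). Statements are numbered as in arXiv:1607.05091.

\bibitem{Lerasle}\textsc{Lerasle, M.} Optimal model selection in density estimation. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{48}, 884--908 (2012).

\bibitem{LMRB}\textsc{Lerasle, M., Magalh\~aes, N.} and \textsc{Reynaud-Bouret, P.} Optimal kernel selection for density estimation. In \textit{High Dimensional Probability VII}. Birkh\"auser (2016). arXiv:1511.02112.

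\bibitem{Loj}\textsc{Lojasiewicz, S.} Sur le probl\`eme de la division. \textit{Studia Math.} \textbf{18}, 87--136 (1959).

\bibitem{PN}\textsc{Pham Ngoc, T.M.} Adaptive optimal kernel density estimation for directional data. \textit{J. Multivariate Anal.} \textbf{173}, 248--267 (2019).

\bibitem{Rudemo}\textsc{Rudemo, M.} Empirical choice of histograms and kernel density estimators. \textit{Scand. J. Statist.} \textbf{9}, 65--78 (1982).

\bibitem{Stone}\textsc{Stone, C.J.} An asymptotically optimal window selection rule for kernel density estimates. \textit{Ann. Statist.} \textbf{12}, 1285--1297 (1984).

\bibitem{VLMR}\textsc{Varet, S., Lacour, C., Massart, P.} and \textsc{Rivoirard, V.} Numerical performance of penalized comparison to overfitting for multivariate kernel density estimation. \textit{ESAIM Probab. Stat.} \textbf{27} (2023). Statements are numbered as in arXiv:1902.01075.

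\end{thebibliography}
\end{document}
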